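\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[A box principle for sumsets]{A box principle for sumsets and a sharp dimension-free discrete Brunn--Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B\subseteq\{0,1,\dots,m\}^d$ have size $(m+1)^k$, where $k>0$ is real. We prove that every finite nonempty $A\subset\Z^d$ satisfies
\[
|A+B|^{1/k}\ge |A|^{1/k}+|B|^{1/k}-1 .
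\]
Equality holds for $k$-dimensional cubes. We deduce this from a general principle. For any number of summands, any alphabet sizes (finite or infinite) and any exponents $p_j\ge1$, a sumset or max-convolution inequality holds in all dimensions as soon as it holds formally for intervals of real length. The principle contains the recent theorem of Gon\c calves and Radchenko, which settled a question of Bourgain, Dilworth, Ford, Konyagin and Kutzarova. It also contains the three-set inequality of Becker, Ivanisvili, Krachun and Madrid, and it gives new optimal exponents in the mixed-alphabet problem of Hosle and Ivanisvili.
\end{abstract}

\maketitle

\section{Introduction}

Write $[m]=\{0,1,\dots,m\}$ and $[\infty]=\Z$. How small can a sumset be, given the sizes of the summands, if some summands lie in cubes $[m]^d$ of arbitrarily large dimension? The functional form of this question concerns the max-convolution
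\[
(f\star g)(z)=\max_{x+y=z}f(x)g(y)
\]
of finitely supported nonnegative functions, for which $\mathbf 1_A\star\mathbf 1_B=\mathbf 1_{A+B}$.

\subsection{Previous results}
In their work on explicit restricted isometries, Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK} asked whether
\begin{equation}\label{eq:bdfkk}
|A+B|\ge(|A||B|)^{\frac{\log(2m+1)}{2\log(m+1)}}\qquad\text{for all }A,B\subseteq[m]^d .
\end{equation}
The case $m=1$ is due to Woodall and to Hajela and Seymour; see \cite{BIKM} for the history. Becker, Ivanisvili, Krachun and Madrid \cite{BIKM} proved the case $m=2$. Hosle \cite{H} proved the underlying functional inequality for geometric sequences. Hosle and Ivanisvili \cite{HI} found the optimal exponent $\log4/\log6$ for $A\subseteq[1]^d$, $B\subseteq[m]^d$, $m\ge2$.

The strongest result to date is that of Gon\c calves and Radchenko \cite[Theorem~1]{GR}. Using mixed volumes, they proved that if $f_j$ is supported in $[m_j]^d$ and $M=m_1+\dots+m_n<\infty$, then
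\begin{equation}\label{eq:GR}
\|f_1\star\dots\star f_n\|_1\ge\prod_{j=1}^n\|f_j\|_{p_j},\qquad p_j=\frac{M\log(m_j+1)}{m_j\log(M+1)} .
\end{equation}
This implies \eqref{eq:bdfkk}. It supplies one vector of exponents for each choice of alphabets, and it can be far from the truth for sets of different sizes. For example, if $A,B\subseteq[m]^d$, $|A|=2^k$, $|B|=(m+1)^k$ and $m$ is large, then \eqref{eq:bdfkk} is weaker than the trivial bound $|A+B|\ge|B|$. Also, $1/p_1\to0$ as $m_2\to\infty$, so \eqref{eq:GR} degenerates when one summand is unrestricted.

For unrestricted summands, sharp bounds are known when the remaining summand lies in the Boolean cube. Matolcsi, Ruzsa, Shakan and Zhelezov \cite{MRSZ} (see also \cite{GMRSZ}) proved that $|A_1+A_2+B|\ge|A_1|^{1/2}|A_2|^{1/2}|B|$ for finite $A_1,A_2\subset\Z^d$ and $B\subseteq[1]^d$. This was extended in \cite[Theorem~1.3]{BIKM} to
\begin{equation}\label{eq:BIKM}
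|A_1+A_2+B|\ge|A_1|^{1/p}|A_2|^{1/q}|B|^{\log_2(p^{1/p}q^{1/q})},\qquad \tfrac1p+\tfrac1q=1 .
\end{equation}

\subsection{New results}
Our first theorem says that a subset of $[m]^d$ of size $(m+1)^k$ obeys the Brunn--Minkowski inequality of dimension $k$, whatever its shape and whatever the ambient dimension.

\begin{maintheorem}\label{thm:A}
Let $m,d\ge1$ be integers, and let $B\subseteq[m]^d$ have size $(m+1)^k$, where $k>0$ is real. For every finite nonempty $A\subset\Z^d$,
\[
|A+B|^{1/k}\ge|A|^{1/k}+|B|^{1/k}-1 .
\]
More generally, for $1\le n\le m+1$ and finite nonempty $A_1,\dots,A_n\subset\Z^d$,
\begin{equation}\label{eq:A}
|A_1+\dots+A_n+B|^{1/k}\ge|A_1|^{1/k}+\dots+|A_n|^{1/k}+|B|^{1/k}-n .
\end{equation}
Equality holds when $k$ is an integer, $B=[m]^k$ and $A_j=[N_j]^k$, for any integers $N_j\ge0$. The inequality is false in general for every $n\ge m+2$.
\end{maintheorem}

Thus, for integers $k\le d$ and $N\ge1$, the minimum of $|A+B|$ over all $A\subset\Z^d$ of size $N^k$ and all $B\subseteq[m]^d$ of size $(m+1)^k$ is exactly $(N+m)^k$. In the example above it is $(m+2)^k$.

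Two cases of Theorem~\ref{thm:A} were known. For $m=1$ it is \eqref{eq:BIKM} optimized over $p$. For the full cube $B=[m]^d$ it follows from the classical Brunn--Minkowski inequality, as in Green and Tao \cite[Lemma~2.4]{GT}.

Theorem~\ref{thm:A} is a consequence of our main result.

\begin{maintheorem}[Box principle]\label{thm:B}
Let $n\ge1$, $m_j\in\{1,2,\dots\}\cup\{\infty\}$ and $1\le p_j<\infty$ for $1\le j\le n$. Put
\begin{equation}\label{eq:C}
C=\inf\left\{\frac{1+r_1+\dots+r_n}{\prod_{j=1}^n(1+r_j)^{1/p_j}}\ :\ r_j\in\R,\ 0\le r_j\le m_j\right\}.
\end{equation}
Then, for every $d\ge1$ and all finitely supported $f_j:\Z^d\to[0,\infty)$ with $f_j$ supported in $[m_j]^d$,
\begin{equation}\label{eq:B}
\|f_1\star\dots\star f_n\|_1\ge C^d\prod_{j=1}^n\|f_j\|_{p_j}.
\end{equation}
In particular, $|A_1+\dots+A_n|\ge C^d\prod_j|A_j|^{1/p_j}$ for finite sets $A_j\subseteq[m_j]^d$.
\end{maintheorem}

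If the infimum is attained at an integer point, then $C^d$ is the optimal constant, as the boxes $A_j=[r_j]^d$ show. Otherwise it need not be optimal. However, the theorem becomes false if the $r_j$ in \eqref{eq:C} are restricted to integers (Section~\ref{sec:real}). Each of \eqref{eq:GR}, \eqref{eq:BIKM} and \eqref{eq:A} follows from Theorem~\ref{thm:B} in a few lines.

We also obtain new cases of the mixed-alphabet problem. For $1\le r\le s\le\infty$ with $r$ finite, let $e(r,s)$ be the largest $e$ such that $|A+B|\ge(|A||B|)^e$ for all $d$ and all finite $A\subseteq[r]^d$, $B\subseteq[s]^d$. Its value was known for $r=1$ \cite{HI} and for $r=s$ \cite{GR}. Put
\[
\alpha(x,y)=\frac{\log(1+x+y)}{\log(1+x)+\log(1+y)} .
\]
The derivative of $y\mapsto\alpha(r,y)$ has the sign of
\[
(y+1)\log\bigl((r+1)(y+1)\bigr)-(r+y+1)\log(r+y+1).
\]
This expression is increasing for $y\ge0$ and vanishes at a point $y_r>r+1$ \cite[proof of Theorem~1.2]{HI}. So $\alpha(r,\cdot)$ decreases on $[0,y_r]$ and increases afterwards.

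\begin{maincorollary}\label{cor:C}
If $r\le s\le y_r$, then $e(r,s)=\alpha(r,s)$. If $y_r<s\le\infty$, then
\[
\alpha(r,y_r)\le e(r,s)\le\alpha(r,y_r)+O(r^{-2}),
\]
with an absolute implied constant.
\end{maincorollary}

For example, $e(2,3)=\log6/\log12$ and $e(2,4)=\log7/\log15$. We do not determine $e(r,s)$ exactly for $s>y_r$. For $r=1$ and $s\ge3$ our lower bound is $0.7729\ldots$, slightly below the sharp value $0.7737\ldots$ of \cite{HI}.

\subsection{Method}
Section~\ref{sec:red} reduces Theorem~\ref{thm:B} to log-concave sequences. Such a sequence is described by the number of steps it takes at each slope. In Section~\ref{sec:W} we let these numbers be real, and we attach the interval $[p_j,(m_j+1)p_j]$ to the $j$th summand. The problem becomes an inequality for a single function $W$ of intervals. We show that $W$ is supermodular, and convex under dilations. Section~\ref{sec:sand} shows that these two properties imply the inequality. Section~\ref{sec:app} contains the applications.

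The proof of Theorem~\ref{thm:B} is self-contained, but it borrows several ideas. Tensorization and rearrangement are as in \cite{BDFKK,BIKM}, and the lattice path bound is used in \cite{GR}. For two geometric sequences, the same intervals appear, up to scaling, in \cite[Section~4]{HI}. Section~\ref{sec:sand} combines the uncrossing technique of submodular optimization \cite{L} with a toppling rule like that of the divisible sandpile \cite{LP}.

\section{Reduction to log-concave sequences}\label{sec:red}

The functions have finite support, and decreasing $m_j$ cannot decrease $C$. After translating, we may therefore assume that every $m_j$ is finite. We may also assume that no $f_j$ vanishes identically. Note that $C\le1$.

\subsection*{Tensorization}
Suppose that \eqref{eq:B} holds for $d=1$. For $x\in\Z^{d-1}$ put $F_j(x)=\|f_j(x,\cdot)\|_{p_j}$. Whenever $z=x_1+\dots+x_n$,
\[
\sum_{t\in\Z}(f_1\star\dots\star f_n)(z,t)\ge\|f_1(x_1,\cdot)\star\dots\star f_n(x_n,\cdot)\|_1\ge C\prod_jF_j(x_j).
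\]
Hence $\|f_1\star\dots\star f_n\|_1\ge C\|F_1\star\dots\star F_n\|_1$. Since $\|F_j\|_{p_j}=\|f_j\|_{p_j}$, induction on $d$ gives \eqref{eq:B}. From now on $d=1$.

\subsection*{Rearrangement}
For $t>0$, the set $\{f_1\star\dots\star f_n\ge t\}$ is the union, over $t_1\cdots t_n=t$ with $t_j>0$, of the sumsets $\{f_1\ge t_1\}+\dots+\{f_n\ge t_n\}$. Each such sumset, if nonempty, has at least $\sum_j|\{f_j\ge t_j\}|-(n-1)$ elements. After every $f_j$ is rearranged in nonincreasing order on $\{0,1,\dots\}$, it is an initial interval of exactly this size. So rearrangement does not increase $\|f_1\star\dots\star f_n\|_1$.

We may thus assume that $f_j$ is positive and nonincreasing on its support $[\ell_j]$, where $\ell_j\le m_j$, and that $f_j(0)=1$.

\subsection*{Lattice paths}
Consider paths from $(0,\dots,0)$ to $(\ell_1,\dots,\ell_n)$ in which each step increases one coordinate by $1$. The \emph{weight} of a path is the sum of $f_1(i_1)\cdots f_n(i_n)$ over its vertices. Let $P(f_1,\dots,f_n)$ be the largest weight. The vertices of a path have distinct coordinate sums, so $P(f_1,\dots,f_n)\le\|f_1\star\dots\star f_n\|_1$. It suffices to prove
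\begin{equation}\label{eq:path}
P(f_1,\dots,f_n)\ge C\prod_j\|f_j\|_{p_j}.
\end{equation}

\begin{lemma}\label{lem:lc}
It suffices to prove \eqref{eq:path} when, in addition, each $f_j$ is log-concave.
\end{lemma}

\begin{proof}
We replace the functions one at a time, say starting with $f_1$. Consider all nonincreasing $f:[\ell_1]\to[0,1]$ such that
\[
f(0)=1,\qquad\|f\|_{p_1}\ge\|f_1\|_{p_1},\qquad P(f,f_2,\dots,f_n)\le P(f_1,f_2,\dots,f_n).
\]
They form a nonempty compact set. Choose $f$ in it with $\sum_lf(l)^2$ maximal. We claim that $f$ is log-concave. Deleting trailing zeros does not increase $P$, so the claim proves the lemma.

Suppose that $f(i)^2<f(i-1)f(i+1)$ for some $0<i<\ell_1$. Then $f(i-1)>f(i)\ge f(i+1)>0$. Let $i'$ be the last index with $f(i')=f(i+1)$.

Take any path of maximal weight. Its steps in directions $2,\dots,n$ trace a path in the last $n-1$ coordinates. Let $g_0,g_1,\dots>0$ be the successive values of $f_2(i_2)\cdots f_n(i_n)$ along that path. The weight has the form
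\[
\sum_{l=0}^{\ell_1}f(l)\,\omega_l,\qquad\omega_l=\sum_{b=b_l}^{b_{l+1}}g_b,\qquad 0=b_0\le b_1\le\dots\le b_{\ell_1+1}=\ell_2+\dots+\ell_n,
\]
and every such choice of $b_1,\dots,b_{\ell_1}$ describes a path. Put $u_l=\omega_l-g_{b_{l+1}}$ and $v_l=\omega_l-g_{b_l}$. For $0<l<\ell_1$, the weight cannot increase when we replace $b_l$ by $b_{l+1}$, or $b_{l+1}$ by $b_l$. Therefore
\begin{equation}\label{eq:moves}
f(l-1)v_l\le f(l)u_l,\qquad f(l+1)u_l\le f(l)v_l .
\end{equation}
If $b_i<b_{i+1}$, then $u_i,v_i>0$, and the product of these two inequalities at $l=i$ contradicts the choice of $i$. So $b_i=b_{i+1}$ and $\omega_i=g_{b_{i+1}}$. For $i<l<i'$ we have $f(l)=f(l+1)>0$, and the second inequality in \eqref{eq:moves} gives $g_{b_{l+1}}\ge g_{b_l}$. Consequently
\[
\omega_{i'}\ge g_{b_{i'}}\ge g_{b_{i+1}}=\omega_i .
\]

Now increase $f(i)$ by $\eps$ and decrease $f(i')$ by $\eps$. No path of maximal weight gains weight, so $P$ does not increase for small $\eps>0$. The sequence remains nonnegative and nonincreasing. Since $f(i)\ge f(i')$, the norm $\|f\|_{p_1}$ does not decrease, while $\sum_lf(l)^2$ strictly increases. This is a contradiction.
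\end{proof}

\section{Sequences of real length}\label{sec:W}

Call $\log\bigl(f(i-1)/f(i)\bigr)$ the \emph{slope} of the $i$th step of $f$. For the sequences in Lemma~\ref{lem:lc}, the slopes are nonnegative and nondecreasing. Multiplying $f_j(i)$ by $e^{-\eps i}$ and later letting $\eps\to0$, we may assume that all slopes are positive. If there are no steps at all, \eqref{eq:path} is trivial. Otherwise, let
\[
0<\beta_1<\dots<\beta_N
\]
be the slopes that occur in $f_1,\dots,f_n$.

For $\sigma\in[0,\infty)^N$ and $p>0$ put
\[
|\sigma|=\sum_i\sigma_i,\qquad x_i=\sum_{l\le i}\beta_l\sigma_l,\qquad\lambda_i=\frac1{e^{p\beta_i}-1},\qquad x_0=\lambda_{N+1}=0,
\]
and define
\begin{equation}\label{eq:Z}
Z_p(\sigma)=1+\sum_{i=1}^N\lambda_i\bigl(e^{-px_{i-1}}-e^{-px_i}\bigr)
=1+\lambda_1-\sum_{i=1}^N(\lambda_i-\lambda_{i+1})e^{-px_i}.
\end{equation}
We have $\lambda_i>\lambda_{i+1}$, and $\sigma\mapsto(x_1,\dots,x_N)$ is an injective linear map. By the second formula, $Z_p$ and $\log Z_p$ are strictly concave in $\sigma$ and have positive partial derivatives. Also $1\le Z_p\le1+\lambda_1$.

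Let $\sigma^j_i$ be the number of steps of $f_j$ of slope $\beta_i$, so that $|\sigma^j|\le m_j$. Summing geometric series gives $\|f_j\|_p^p=Z_p(\sigma^j)$. By log-concavity, there is a lattice path that takes all the steps of $f_1,\dots,f_n$ in nondecreasing order of slope. Its weight is $Z_1(\sigma^*)$, where $\sigma^*=\sigma^1+\dots+\sigma^n$. So Theorem~\ref{thm:B} will follow from
\begin{equation}\label{eq:goal}
\sum_j\frac1{p_j}\log Z_{p_j}(\sigma^j)\le\log Z_1(\sigma^*)-\log C .
\end{equation}

Let $E=\nabla\log Z_1(\sigma^*)\in(0,\infty)^N$. For $0<a\le b$ define
\begin{equation}\label{eq:W}
W(a,b)=\max\Bigl\{\log Z_a(\sigma)-a\langle E,\sigma\rangle\ :\ \sigma\in[0,\infty)^N,\ a(1+|\sigma|)\le b\Bigr\}.
\end{equation}
By definition,
\[
\frac1{p_j}\log Z_{p_j}(\sigma^j)\le\langle E,\sigma^j\rangle+\frac1{p_j}W\bigl(p_j,(m_j+1)p_j\bigr).
\]
By concavity and the choice of $E$, we have $W(1,b)\le\log Z_1(\sigma^*)-\langle E,\sigma^*\rangle$ for every $b\ge1$. Hence \eqref{eq:goal} will follow from
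\begin{equation}\label{eq:goal2}
\sum_j\frac1{p_j}W\bigl(p_j,(m_j+1)p_j\bigr)\le\sup_{b\ge1}W(1,b)-\log C .
\end{equation}
The proof of \eqref{eq:goal2} uses only the following properties of $W$.

\begin{proposition}\label{prop:W}
The function $W$ satisfies:
\begin{enumerate}
\item[(W1)] $W\ge0$ and $W(a,a)=0$.
\item[(W2)] For each $\kappa\ge1$, the function $a\mapsto W(a,\kappa a)$ is convex on $(0,\infty)$ and tends to $\log\kappa$ as $a\to0$.
\item[(W3)] If $a\le a'\le b\le b'$, then $W(a,b)+W(a',b')\le W(a,b')+W(a',b)$.
\end{enumerate}
\end{proposition}

Property (W1) is immediate from $Z_a(0)=1$. For the other two we use the function
\[
\phi(x)=\frac{x}{e^x-1}=\frac x2\coth\frac x2-\frac x2,\qquad\phi(0)=1 .
\]
The function $u\coth u$ is even. It is convex, since its second derivative is $2(u\coth u-1)/\sinh^2u\ge0$. Thus $\phi$ is convex, and on $[0,\infty)$ we have $0<\phi\le1$ and $-\frac12\le\phi'\le0$.

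\subsection{Proof of (W2)}
For integer vectors $\sigma$ the next lemma is H\"older's inequality. For real vectors it needs a separate argument.

\begin{lemma}\label{lem:holder}
For each $\sigma\in[0,\infty)^N$, the function $p\mapsto\log Z_p(\sigma)$ is convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\beta(t)$, $0\le t\le|\sigma|$, be the step function that takes the values $\beta_1,\dots,\beta_N$ on consecutive intervals of lengths $\sigma_1,\dots,\sigma_N$. Let $x(t)=\int_0^t\beta$. The first formula in \eqref{eq:Z} says that
\begin{equation}\label{eq:int}
Z_p(\sigma)=1+\int_0^{|\sigma|}e^{-px(t)}\phi\bigl(p\beta(t)\bigr)\,dt .
\end{equation}
Write $Z'$ and $Z''$ for derivatives in $p$. For every real $y$, with $\phi,\phi',\phi''$ evaluated at $p\beta(t)$,
\begin{align*}
Z''+2yZ'+y^2Z
&=y^2+\int_0^{|\sigma|}e^{-px}\Bigl[(y-x)^2\phi+2(y-x)\beta\phi'+\beta^2\phi''\Bigr]dt\\
&\ge y^2-\int_0^{|\sigma|}\bigl(y-x(t)\bigr)_+\,\beta(t)\,dt\\
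&\ge y^2-\int_0^\infty(y-x)_+\,dx\ \ge\ 0 .
\end{align*}
Taking $y=-Z'/Z$ gives $ZZ''\ge(Z')^2$.
\end{proof}

In the definition of $W(a,\kappa a)$, the constraint is $|\sigma|\le\kappa-1$, which does not involve $a$. So $W(a,\kappa a)$ is a maximum of convex functions of $a$, and is convex. By \eqref{eq:int}, $Z_a(\sigma)\to1+|\sigma|$ as $a\to0$, uniformly for $|\sigma|\le\kappa-1$. This proves (W2).

\subsection{Proof of (W3)}
We replace the constraint in \eqref{eq:W} by a Lagrange multiplier. For $a>0$ and $\mu\ge0$ let
\[
\Omega(a,\mu)=\max_{\sigma\in[0,\infty)^N}\Bigl(\log Z_a(\sigma)-a\langle E,\sigma\rangle-a\mu|\sigma|\Bigr).
\]
Since $Z_a\le1+\lambda_1$ and all $E_i>0$, maximizers exist and are locally bounded in $(a,\mu)$. By strict concavity the maximizer $\sigma(a,\mu)$ is unique, and hence continuous in $(a,\mu)$. Put
\[
s(a,\mu)=a\bigl(1+|\sigma(a,\mu)|\bigr)\ge a .
\]
The function $\Omega$ is convex in $\mu$. Because the maximizer is unique, $\partial_\mu\Omega=-(s(a,\mu)-a)$. In particular $s$ is nonincreasing in $\mu$. By \eqref{eq:int} we have $\log Z_a(\sigma)\le|\sigma|$, so $\Omega=0$ for $\mu\ge1/a$. Lagrange duality for the concave program \eqref{eq:W} now gives
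\begin{align}
W(a,b)&=\min_{\mu_0\ge0}\Bigl(\mu_0(b-a)+\int_{\mu_0}^\infty\bigl(s(a,\mu)-a\bigr)\,d\mu\Bigr)\notag\\
&=\int_0^\infty\bigl(\min\{b,s(a,\mu)\}-a\bigr)\,d\mu .\label{eq:dual}
\end{align}

\begin{lemma}\label{lem:mono}
Let $\mu\ge0$ and $0<a\le a'$. If $s(a',\mu)>a'$, then $s(a,\mu)\ge s(a',\mu)$.
\end{lemma}

\begin{proof}
Fix $\mu$ and write $s(a)=s(a,\mu)$.

\emph{Step 1: a formula for $s$.} Suppose that $\sigma=\sigma(a,\mu)$ has nonempty support $S$. By the first formula in \eqref{eq:Z}, deleting the slopes outside $S$ does not change $Z_a$ on vectors supported in $S$. Delete them, and relabel the remaining slopes as $\beta_1<\dots<\beta_\nu$. Take $p=a$ in the definition of $\lambda_i$. Put $z_i=(E_i+\mu)/\beta_i$, $z_{\nu+1}=\lambda_{\nu+1}=0$, and
\[
D_0=1+\lambda_1,\quad D_i=\lambda_i-\lambda_{i+1},\qquad
\zeta_0=1+z_1,\quad\zeta_i=z_i-z_{i+1}\qquad(1\le i\le\nu).
\]
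With $Z=Z_a(\sigma)$, stationarity in $\sigma_i>0$ reads
\[
\sum_{l=i}^\nu D_le^{-ax_l}=z_iZ\qquad(1\le i\le\nu).
\]
Subtracting consecutive equations gives $D_ie^{-ax_i}=\zeta_iZ$ for $1\le i\le\nu$. This also holds for $i=0$, because the second formula in \eqref{eq:Z} gives $Z=D_0-z_1Z$. In particular all $\zeta_i$ are positive. Since $\sigma_i=(x_i-x_{i-1})/\beta_i$, we obtain
\[
s(a)=F_S(a):=a+\sum_{i=1}^\nu\frac1{\beta_i}\log\frac{D_i\,\zeta_{i-1}}{D_{i-1}\,\zeta_i}.
\]
The numbers $\zeta_i$ depend on $S$ but not on $a$. So for each support $S$ that occurs, this formula defines a smooth function $F_S$ on all of $(0,\infty)$.

\emph{Step 2: $F_S$ is nonincreasing.} Using $\beta_i^{-1}\log\bigl(\lambda_i/(1+\lambda_i)\bigr)=-a$, together with $D_0=1+\lambda_1$ and $D_\nu=\lambda_\nu$, we get
\[
F_S(a)=\text{const}+\sum_{i=1}^{\nu-1}\left[\frac1{\beta_i}\log\frac{D_i}{\lambda_i}-\frac1{\beta_{i+1}}\log\frac{D_i}{1+\lambda_{i+1}}-a\right].
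\]
Fix $i<\nu$, and write $\beta_i=\beta$ and $\beta_{i+1}=\beta+\delta$. Then
\[
\frac{D_i}{\lambda_i}=e^{a\beta/2}\,\frac{\sinh(a\delta/2)}{\sinh(a(\beta+\delta)/2)},\qquad
\frac{D_i}{1+\lambda_{i+1}}=e^{-a(\beta+\delta)/2}\,\frac{\sinh(a\delta/2)}{\sinh(a\beta/2)} .
\]
The two exponential factors contribute $a/2$ each to the bracket, which cancels the term $-a$. Let $g(x)=\frac x2\coth\frac{ax}2$, an even convex function of $x$. The derivative of the bracket with respect to $a$ is
\[
\frac{g(\beta)-g(-\delta)}{\beta+\delta}-\frac{g(\beta+\delta)-g(\delta)}{\beta}.
\]
This is the slope of the chord of $g$ over $[-\delta,\beta]$ minus the slope of the chord over $[\delta,\beta+\delta]$. Both endpoints move to the right, so the difference is at most $0$ by convexity.

\emph{Step 3: changes of support.} On the open set $U=\{a:s(a)>a\}$, the continuous function $s$ agrees at each point with one of finitely many functions $F_S$. Near a point $a_0\in U$, only those with $F_S(a_0)=s(a_0)$ can occur. By Step~2, $s(a)\le s(a_0)$ for all $a$ slightly larger than $a_0$. A continuous function with this property at every point of an interval is nonincreasing. So $s$ is nonincreasing on each component of $U$.

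On the component containing $a'$, the positive function $s(a)-a$ is therefore decreasing, and it cannot tend to $0$ at the left endpoint. Hence this component contains $(0,a']$, and the lemma follows.
\end{proof}

Now let $a\le a'\le b\le b'$, and put $\chi(t)=\min\{b',t\}-\min\{b,t\}$. This function is nonnegative and nondecreasing, and $\chi(a')=0$. Lemma~\ref{lem:mono} gives $\chi(s(a,\mu))\ge\chi(s(a',\mu))$ for all $\mu\ge0$. By \eqref{eq:dual},
\[
W(a,b')-W(a,b)=\int_0^\infty\chi(s(a,\mu))\,d\mu\ge\int_0^\infty\chi(s(a',\mu))\,d\mu=W(a',b')-W(a',b).
\]
This is (W3), and Proposition~\ref{prop:W} is proved.

\section{Uncrossing and toppling}\label{sec:sand}

For $L\ge1$ and $1\le a\le b\le\infty$, put
\[
V_L(a,b)=\int_a^b\Bigl(\frac1t-\frac1L\Bigr)_+dt .
\]
For finite $b$, this is what \eqref{eq:W} becomes for constant sequences, that is, with $Z_a(\sigma)=1+|\sigma|$ and $E=1/L$. The next proposition compares any $W$ with these model functions.

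\begin{proposition}\label{prop:sand}
Let $W$ satisfy \textup{(W1)--(W3)}. Let $1\le a_j<b_j<\infty$ and $\theta_j>0$ for $1\le j\le n$. Then
\[
\sum_j\theta_jW(a_j,b_j)\le\sup_{b\ge1}W(1,b)+\sup_{L\ge1}\Bigl(\sum_j\theta_jV_L(a_j,b_j)-V_L(1,\infty)\Bigr).
\]
\end{proposition}

\begin{proof}
By (W1) and the case $a'=b$ of (W3), $W$ is nonnegative and superadditive on adjacent intervals. So the sum of $W$ over nonoverlapping subintervals of an interval is at most $W$ of that interval. In particular, $W$ is monotone under inclusion.

\emph{Step 1: discretization.} Fix $\eps>0$ and put $q=e^\eps$. For an interval of nonnegative integers $I=[u,v)=\{u,\dots,v-1\}$, put $w(I)=W(q^u,q^v)$. Let $I_j=[u_j,v_j)$ be the smallest such interval with $[a_j,b_j]\subseteq[q^{u_j},q^{v_j}]$. Put
\[
T=\sum_j\theta_j\sum_{i\in I_j}q^i,
\]
and choose an integer $K$ such that $q^K\ge T$ and all the $I_j$ lie in $[K]$.

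A \emph{configuration} is a family $y=(y_I)$ of nonnegative weights, indexed by the nonempty intervals $I\subseteq[K]$, whose \emph{heights} $c_i=\sum_{I\ni i}y_I$ satisfy
\begin{equation}\label{eq:mass}
\sum_{i=0}^Kc_iq^i=T .
\end{equation}
The configurations form a compact set, and each has $c_K\le1$. Placing weight $\theta_j$ on $I_j$ for each $j$ gives a configuration $y^0$. For $0\le l\le K$ define
\[
h_l(i)=\eps\,(1-q^{i-l})_+,\qquad\Gamma_l(y)=\sum_{i=0}^K(c_i-1)h_l(i),
\]
and put
\[
\Psi(y)=\sum_Iy_Iw(I)-\max_{0\le l\le K}\Gamma_l(y).
\]
We will show that every configuration satisfies
\begin{equation}\label{eq:Psi}
\Psi(y)\le W(1,q^{K+1}).
\end{equation}
Choose $y$ to maximize $\Psi$. Subject to this, let it maximize $\sum_ic_iq^{2i}$. Subject to both, let it maximize $\sum_Iy_I|I|^2$. It suffices to prove \eqref{eq:Psi} for this $y$. Call $I$ \emph{occupied} if $y_I>0$.

\emph{Step 2: any two occupied intervals are nested or disjoint.} Suppose that occupied intervals $I,I'$ meet and that neither contains the other. Remove a small weight $\delta$ from each, and add $\delta$ to each of $I\cup I'$ and $I\cap I'$. The heights do not change. By (W3), $\Psi$ does not decrease. But $\sum_Iy_I|I|^2$ strictly increases, a contradiction.

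\emph{Step 3: if $c_l>1$, then $l$ does not maximize $\Gamma_l(y)$.} Such an $l$ is less than $K$. Put $S_l=\sum_{i\le l}(c_i-1)q^i$, with $S_{-1}=0$. For $0\le l<K$,
\[
\Gamma_{l+1}-\Gamma_l=\eps\,(q^{-l}-q^{-l-1})\,S_l .
\]
At a maximizing index $l<K$ we therefore have $S_l\le0\le S_{l-1}$, and so $c_l\le1$.

\emph{Step 4: all heights are at most $1$.} Suppose that $c_{i_0}>1$, and let $I$ be the smallest occupied interval containing $i_0$. By Step~2, every occupied interval containing $i_0$ contains $I$. So $c_l\ge c_{i_0}>1$ for all $l\in I$, and in particular $K\notin I$. By Step~3, $\max_l\Gamma_l$ is attained only at indices outside $I$. This remains true for all configurations close to $y$.

We remove a small weight $\delta$ from $I$ and move it to the translates $I\pm1$. There are two cases.

\smallskip
\emph{Case 1: $0\notin I$.} Add weight $\delta q/(q+1)$ to $I-1$ and weight $\delta/(q+1)$ to $I+1$. The identity
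\begin{equation}\label{eq:mean}
q^i=\frac q{q+1}\,q^{i-1}+\frac1{q+1}\,q^{i+1}
\end{equation}
shows that \eqref{eq:mass} is preserved and, by strict convexity, that $\sum_ic_iq^{2i}$ strictly increases. By \eqref{eq:mean} and (W2) with $\kappa=q^{|I|}$,
\[
w(I)\le\frac q{q+1}\,w(I-1)+\frac1{q+1}\,w(I+1).
\]
If $i\ne l$, then on $\{i-1,i,i+1\}$ the function $t\mapsto h_l(t)$ is an affine function of $q^t$. By \eqref{eq:mean}, $\Gamma_l$ is therefore unchanged for $l\notin I$. Thus $\Psi$ does not decrease.

\smallskip
\emph{Case 2: $0\in I$.} Add weight $\delta/q$ to $I+1$. Again \eqref{eq:mass} is preserved and $\sum_ic_iq^{2i}$ strictly increases. Apply (W2) with $\kappa=q^{|I|}$ to the convex combination $1=q^{-1}\cdot q+(1-q^{-1})\cdot0$. This gives
\[
w(I)\le q^{-1}w(I+1)+(1-q^{-1})\,\eps|I| .
\]
So the first term of $\Psi$ decreases by at most $\delta(1-q^{-1})\eps|I|$. If $l\notin I$ and $i\in I$, then $i+1\le l$, and
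\[
h_l(i)-q^{-1}h_l(i+1)=(1-q^{-1})\,\eps .
\]
Hence each $\Gamma_l$ with $l\notin I$ decreases by exactly $\delta(1-q^{-1})\eps|I|$. Thus $\Psi$ does not decrease.

\smallskip
In both cases the new configuration contradicts the choice of $y$.

\emph{Step 5: proof of \eqref{eq:Psi}.} To each occupied $I$ assign the real interval $J_I=(t_I,t_I+y_I]$, where $t_I=\sum_{I'\supsetneq I}y_{I'}$. By Step~4, $J_I\subseteq(0,1]$. If $I\subsetneq I'$, then $J_I$ and $J_{I'}$ are disjoint. By Step~2, for each $t$ the occupied intervals $I$ with $t\in J_I$ are therefore pairwise disjoint. Superadditivity gives
\[
\sum_Iy_Iw(I)=\int_0^1\sum_{I:\,t\in J_I}w(I)\,dt\le W(1,q^{K+1}).
\]
Since $\Gamma_0=0$, this proves \eqref{eq:Psi}.

\emph{Step 6: removing the discretization.} Apply \eqref{eq:Psi} to $y^0$. By monotonicity of $W$,
\[
\sum_j\theta_jW(a_j,b_j)\le\sup_{b\ge1}W(1,b)+\max_l\Bigl(\sum_j\theta_j\sum_{i\in I_j}h_l(i)-\sum_{i=0}^Kh_l(i)\Bigr).
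\]
Fix $l$, and put $L=q^l$ and $H(\tau)=(1-e^\tau/L)_+$. Then $h_l(i)=\eps H(i\eps)$ and $V_L(a,b)=\int_{\log a}^{\log b}H$. The function $H$ is nonincreasing, takes values in $[0,1]$, and vanishes for $\tau\ge K\eps$. Comparing Riemann sums with integrals, we get
\[
\sum_{i=0}^Kh_l(i)\ge V_L(1,\infty),\qquad\sum_{i\in I_j}h_l(i)\le V_L(a_j,b_j)+3\eps .
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It remains to prove \eqref{eq:goal2}. Apply Proposition~\ref{prop:sand} with $\theta_j=1/p_j$, $a_j=p_j$ and $b_j=(m_j+1)p_j$. Given $L\ge1$, let $r_j$ be the point of the real interval $[0,m_j]$ closest to $L/p_j-1$, and put $R=\sum_jr_j$. Then
\[
\theta_jV_L(a_j,b_j)=\frac1{p_j}\log(1+r_j)-\frac{r_j}L
\]
and
\[
V_L(1,\infty)\ge\int_1^{1+R}\Bigl(\frac1t-\frac1L\Bigr)dt=\log(1+R)-\frac RL .
\]
Therefore
\[
\sum_j\theta_jV_L(a_j,b_j)-V_L(1,\infty)\le\sum_j\frac1{p_j}\log(1+r_j)-\log(1+R)\le-\log C .
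\]
This proves \eqref{eq:goal2}, and with it the theorem.
\end{proof}

\section{Consequences}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:A}}
Put
\[
\xi_j=|A_j|^{1/k}\ge1,\qquad L=\xi_1+\dots+\xi_n+m+1-n,\qquad\theta_j=\xi_j/L\quad(1\le j\le n).
\]
We must show that $|A_1+\dots+A_n+B|\ge L^k$. Since $n\le m+1$, we have $\sum_{j=1}^n\theta_j\le1$. Define $\theta_0$ by
\[
(m+1)^{\theta_0}\prod_{j=1}^n\xi_j^{\theta_j}=L .
\]
Each $\xi_j$ is less than $L$, so $\theta_0>0$. For $\eta_1,\dots,\eta_n\ge1$, the weighted AM--GM inequality gives
\begin{equation}\label{eq:amgm}
1+m+\sum_{j=1}^n(\eta_j-1)=L\Bigl(\sum_{j=1}^n\theta_j\frac{\eta_j}{\xi_j}+1-\sum_{j=1}^n\theta_j\Bigr)\ge(m+1)^{\theta_0}\prod_{j=1}^n\eta_j^{\theta_j}.
\end{equation}
Taking all $\eta_j=1$ shows that $\theta_0\le1$.

Let $0<r_0\le m$ and $r_1,\dots,r_n\ge0$. Write $1+r_0=(1+m)^u$ with $0<u\le1$, and $1+r_j=\eta_j^u$. The function $t\mapsto(1+t)^u-1$ is concave and vanishes at $0$, so it is subadditive on $[0,\infty)$. Together with \eqref{eq:amgm}, this gives
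\[
1+r_0+r_1+\dots+r_n\ge\Bigl(1+m+\sum_{j=1}^n(\eta_j-1)\Bigr)^u\ge\prod_{j=0}^n(1+r_j)^{\theta_j}.
\]
The outer inequality extends to $r_0=0$ by continuity. So $C=1$ in Theorem~\ref{thm:B} for the alphabets $(m,\infty,\dots,\infty)$ and the exponents $p_j=1/\theta_j$. Hence
\begin{equation}\label{eq:power}
|A_1+\dots+A_n+B|\ge|B|^{\theta_0}\prod_{j=1}^n|A_j|^{\theta_j},
\end{equation}
and the right-hand side equals $L^k$.

The equality case is immediate. For $n\ge m+2$, take $d=k=2$, $B=[m]^2$ and $A_j=[N]\times\{0\}$. As $N\to\infty$ the sumset has size $(1+o(1))\,n(m+1)N$, whereas \eqref{eq:A} would require at least $(1+o(1))\,n^2N$. \qed

\smallskip
The verification that $C=1$ works for arbitrary real $\xi_j\ge1$. For $m=1$ and $n=2$, the resulting inequalities \eqref{eq:power} are exactly \eqref{eq:BIKM}.

\subsection{The Gon\c calves--Radchenko inequality}
For $c\ge1$, the function $t\mapsto\log(1+c(e^t-1))$ is concave on $[0,\infty)$ and vanishes at $0$. Take $c=M/m_j$, and compare its values at $t=\log(1+r_j)$ and $t=\log(1+m_j)$. Combined with concavity of the logarithm, this gives, for $0\le r_j\le m_j$,
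\[
\log\Bigl(1+\sum_jr_j\Bigr)\ge\sum_j\frac{m_j}M\log\Bigl(1+\frac M{m_j}r_j\Bigr)\ge\sum_j\frac{m_j\log(M+1)}{M\log(m_j+1)}\log(1+r_j).
\]
The exponents in \eqref{eq:GR} are at least $1$, because $\log(1+x)/x$ is decreasing. So Theorem~\ref{thm:B} applies with $C=1$, and gives a new proof of \eqref{eq:GR} and \eqref{eq:bdfkk}.

\subsection{Proof of Corollary~\ref{cor:C}}
Let $A\subseteq[r]^d$ and $B\subseteq[s]^d$. Since $\alpha\le1$, we may assume that both sets have at least two elements. Write $|A|=(1+r)^k$ and $|B|=(1+y)^k$. Theorem~\ref{thm:A}, with the roles of the sets exchanged, gives
\begin{equation}\label{eq:mixed}
|A+B|\ge(1+r+y)^k=(|A||B|)^{\alpha(r,y)}.
\end{equation}
Thus $e(r,s)\ge\alpha(r,y_r)$ for every $s$.

Suppose that $s\le y_r$. If $y\le s$, then $\alpha(r,y)\ge\alpha(r,s)$ in \eqref{eq:mixed}. If $y>s$, write instead $|B|=(1+s)^{k'}$ and $|A|=(1+x)^{k'}$. Then $k'>k$, so $x<r\le s$. Theorem~\ref{thm:A} now gives the exponent $\alpha(s,x)$, and $\alpha(s,x)\ge\alpha(s,r)=\alpha(r,s)$ because $\alpha(s,\cdot)$ decreases on $[0,s]$. Hence $e(r,s)\ge\alpha(r,s)$. The sets $[r]$ and $[s]$ give the reverse inequality.

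If $s>y_r$, the sets $[r]$ and $[\lfloor y_r\rfloor]$ give $e(r,s)\le\alpha(r,\lfloor y_r\rfloor)$. This is $\alpha(r,y_r)+O(r^{-2})$ by Taylor's theorem, since $\partial_y\alpha(r,y_r)=0$ and $\partial_y^2\alpha(r,y)=O(r^{-2})$ uniformly for $y\ge r$. \qed

\subsection{Real side lengths are necessary}\label{sec:real}
For $r_1\ge0$ and $0\le r_2\le m$, Bernoulli's inequality gives
\[
\frac{1+r_1+r_2}{1+r_2}\ge1+\frac{r_1}{m+1}\ge(1+r_1)^{1/(m+1)}.
\]
So Theorem~\ref{thm:B} yields
\begin{equation}\label{eq:expand}
|A+B|\ge|A|^{1/(m+1)}|B|\qquad(A\subset\Z^d\text{ finite},\ B\subseteq[m]^d).
\end{equation}
The exponent $1/(m+1)$ is optimal, even for $A\subseteq[1]^d$. Indeed, suppose that $1/p$ is admissible for all $d$. Fix $0<t<1$ and let $G_m=1+t+\dots+t^m$. By pigeonholing there are $u,v$ such that the slices
\[
A=\Bigl\{x\in[1]^d:\sum_ix_i=u\Bigr\},\qquad B=\Bigl\{x\in[m]^d:\sum_ix_i=v\Bigr\}
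\]
satisfy $|A|t^{pu}\ge(1+t^p)^d/(d+1)$ and $|B|t^v\ge G_m^d/(md+1)$. On the other hand, $|A+B|t^{u+v}\le G_{m+1}^d$. Letting $d\to\infty$ gives
\[
1+\frac{t^{m+1}}{G_m}\ge(1+t^p)^{1/p},
\]
and letting $t\to0$ forces $p\ge m+1$.

Testing only integers $r_1\in[1]$ and $r_2\in[m]$ in \eqref{eq:C} would allow the strictly larger exponent $\log_2\frac{m+2}{m+1}$. So Theorem~\ref{thm:B} fails with integer $r_j$. With real $r_j$ it gives the optimal exponent in \eqref{eq:expand}, although no actual box shows that this exponent is optimal.

\begin{thebibliography}{99}

\bibitem{BIKM}
L.~Becker, P.~Ivanisvili, D.~Krachun and J.~Madrid,
\emph{Discrete Brunn--Minkowski inequality for subsets of the cube},
Combinatorica \textbf{45} (2025), Paper No.~48; arXiv:2404.04486.

\bibitem{BDFKK}
J.~Bourgain, S.~Dilworth, K.~Ford, S.~Konyagin and D.~Kutzarova,
\emph{Explicit constructions of RIP matrices and related problems},
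Duke Math. J. \textbf{159} (2011), 145--185.

\bibitem{GR}
F.~Gon\c calves and D.~Radchenko,
\emph{Sharp lower bounds for sumsets in hypercubes},
arXiv:2607.01458 (2026).

\bibitem{GMRSZ}
B.~Green, D.~Matolcsi, I.~Z.~Ruzsa, G.~Shakan and D.~Zhelezov,
\emph{A weighted Pr\'ekopa--Leindler inequality and sumsets with quasicubes},
arXiv:2003.04077 (2020).

\bibitem{GT}
B.~Green and T.~Tao,
\emph{Compressions, convex geometry and the Freiman--Bilu theorem},
Q. J. Math. \textbf{57} (2006), 495--504.

\bibitem{H}
J.~Hosle,
\emph{Stolarsky-type inequalities in a max-convolution problem},
arXiv:2606.07946 (2026).

\bibitem{HI}
J.~Hosle and P.~Ivanisvili,
\emph{Geometric block exponents and a uniform mixed-alphabet sumset inequality},
arXiv:2606.25350 (2026).

\bibitem{LP}
L.~Levine and Y.~Peres,
\emph{Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile},
Potential Anal. \textbf{30} (2009), 1--27.

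\bibitem{L}
L.~Lov\'asz,
\emph{Submodular functions and convexity},
in: Mathematical Programming: The State of the Art, Springer, 1983, 235--257.

\bibitem{MRSZ}
D.~Matolcsi, I.~Z.~Ruzsa, G.~Shakan and D.~Zhelezov,
\emph{An analytic approach to cardinalities of sumsets},
arXiv:2003.04075 (2020).

\end{thebibliography}

\end{document}
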